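\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C_\infty}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\title{Zilber's Nullstellensatz for Anderson modules of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zilber's Nullstellensatz is a conjecture predicting when an algebraic variety meets the graph of the exponential function. We study its analogue in positive characteristic and prove it for every uniformizable abelian $t$-module of dimension at most two. In arbitrary dimension we prove it for varieties whose projection to the Lie algebra is dominant or is a curve. The statement for dominant varieties characterizes uniformizability.
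\end{abstract}

\subjclass[2020]{Primary 11G09; Secondary 11J93, 14G22, 03C60}
\keywords{Drinfeld modules, $t$-motives, exponential-algebraic closedness}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}

Schanuel's conjecture restricts the solutions of overdetermined systems of polynomial equations in $z_1,\dots,z_n,e^{z_1},\dots,e^{z_n}$. Zilber \cite{Zil05} proposed a counterpart for the remaining systems: every free and rotund subvariety $V$ of $\mathbb C^n\times(\mathbb C^\times)^n$ should meet the graph of the exponential. Freeness forbids integral linear relations among the $z_i$ and multiplicative relations among the $e^{z_i}$, modulo constants. Rotundity is a list of dimension inequalities, one of which is $\dim V\ge n$. This statement is known as Zilber's Nullstellensatz, or exponential-algebraic closedness. By Bays and Kirby \cite{BK18}, it implies that the complex exponential field is quasiminimal.

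Marker \cite{Mar06} treated the case $n=1$. Brownawell and Masser \cite{BM17} proved the conjecture when $V$ dominates $\mathbb C^n$, and Aslanyan, Kirby and Mantova \cite{AKM23} extended their theorem to abelian varieties. Mantova and Masser \cite{MM23} proved it when the image of $V$ in $\mathbb C^n$ is a curve, which completed the case $n=2$.

Over function fields, the role of semiabelian varieties is played by Drinfeld modules and Anderson's $t$-modules \cite{And86}. The transcendence properties of their exponentials have been studied at length, both for values (see \cite{Yu97}) and, recently, for functions (see \cite{BNS26,Kow26,MMA26}). We know of no corresponding work on the existence of solutions. The existence problem has a new feature in this setting: the exponential of an abelian $t$-module is a local isomorphism, but it need not be surjective \cite{And86}. So a solution cannot be obtained by counting dimensions alone.

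\subsection{Statement of results}

Let $\C$ be the completion of an algebraic closure of $\Fq((1/\theta))$. Let $E$ be an abelian $t$-module of dimension $d$ over $\C$, with exponential
\[ \Exp:\Lie E=\C^d\longrightarrow E(\C)=\C^d. \]
It is called uniformizable if $\Exp$ is surjective. Products of Drinfeld modules and tensor powers of the Carlitz module are examples.

Let $V\subset \Lie E\times E$ be an irreducible closed subvariety. An \emph{exponential point} of $V$ is a point of $V$ of the form $(x,\Exp x)$. The \emph{base} of $V$ is the Zariski closure $W$ of its image in $\Lie E$. We call $W$ \emph{free} if $\Exp(W)$ is Zariski dense in $E$. For the complex exponential, the same definition gives the additive half of Zilber's freeness.

Our main result solves the problem in dimension at most two.

\begin{theoremx}[Theorem \ref{thm:two}]\label{thmA}
Let $E$ be a uniformizable abelian $t$-module of dimension $d\le2$. Let $V\subset\Lie E\times E$ be irreducible, of dimension at least $d$, with free base $W$. Then $V$ has exponential points, and their projections are Zariski dense in $W$.
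\end{theoremx}

For the square of a Drinfeld module, a curve $W$ is free unless it is a line whose slope is infinite or lies in the field of endomorphisms (Proposition \ref{prop:Drinfeld}). In that case Theorem \ref{thmA} is the exact analogue of the case $n=2$ of Zilber's conjecture. It follows from two results that hold in every dimension.

\subsection{Dominant varieties}

\begin{theoremx}[Theorem \ref{thm:dominant}]\label{thmB}
An abelian $t$-module $E$ is uniformizable if and only if the exponential points are Zariski dense in every irreducible $V\subset\Lie E\times E$ whose base is $\Lie E$.
\end{theoremx}

\subsection{Varieties over a curve}

\begin{theoremx}[Theorem \ref{thm:curve}]\label{thmC}
Let $E$ be an abelian $t$-module of dimension $d$, and let $W\subset\Lie E$ be an irreducible curve. Then $W$ is free if and only if every irreducible $V$ of dimension at least $d$ with base $W$ has an exponential point. In that case every such $V$ has infinitely many.
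\end{theoremx}

The proofs are arranged as follows.
\begin{itemize}
\item In Section \ref{sec:log} we solve a Frobenius difference equation attached to the $t$-motive of $E$. It shows that a point of size $R$ has a logarithm of size $(\log R)^{O(1)}$.
\item In Section \ref{sec:dominant} we prove Theorem \ref{thmB}. As in \cite{BM17,AKM23}, we look for solutions near large periods. The Newton iteration and the analytic branches used there are not available, since $V\to\Lie E$ may be inseparable or wildly ramified. We use a finiteness argument for affinoids instead.
\item In Section \ref{sec:relations} we study the algebraic relations among the coordinates of $\Exp$ over the function field of a curve. We reduce to additive relations and control these with the $t$-motive.
\item In Section \ref{sec:curve} we deduce Theorems \ref{thmC} and \ref{thmA}. The plan, which is that of \cite{Mar06,MM23}, is to show that a function with too few zeros would give a forbidden relation.
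\end{itemize}

We do not settle the analogue of Zilber's conjecture in all dimensions. Bases with $1<\dim W<d$ are not treated, and Theorem \ref{thmC} gives Zariski density in $W$ but not in $V$.

\section{Background}\label{sec:background}

\subsection{Notation}

Let $q$ be a power of a prime $p$, and put $A=\Fq[\theta]$ and $K=\Fq(\theta)$. We write $\|\cdot\|$ for the maximum norm on vectors and matrices over $\C$, and $B(R)=\{x\in\C^d:\|x\|\le R\}$. Let $\mathbb T\subset\C[[t]]$ be the Tate algebra of series whose coefficients tend to $0$. For a vector or matrix $f$ over $\C[[t]]$, we write $f^{(j)}$ for the result of raising all its coefficients to the power $q^j$. We denote by $\tau$ and $\sigma$ the maps $z\mapsto z^q$ and $z\mapsto z^p$. Varieties are identified with their sets of $\C$-points.

\subsection{Abelian $t$-modules and Anderson's theorem}\label{sec:motives}

We refer to \cite{And86} and \cite[Chapter 5]{Gos96}. A $t$-module $E$ of dimension $d\geq 1$ is the group $\Ga^d$ with an endomorphism
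\[ \varphi=\partial+A_1\tau+\dots+A_s\tau^s,\qquad \partial,A_i\in\Mat_d(\C), \]
such that $\partial-\theta$ is nilpotent. Its exponential is the unique entire map $\Exp x=x+\sum_{j\ge1}Q_jx^{(j)}$ with
\[ \Exp(\partial x)=\varphi(\Exp x). \]
It restricts to an isometric bijection of $B(\varepsilon_0)$ for some $\varepsilon_0>0$. Its kernel $\Lambda$ is stable under $\partial$ and meets every ball in a finite set. We fix $p^\nu\ge d$ and put $\vartheta=\theta^{p^\nu}$. Then $\partial^{p^\nu}$ is the scalar $\vartheta$.

The $t$-motive of $E$ is the group $M$ of $\Fq$-linear homomorphisms $E\to\Ga$. It is a free left $\C\{\tau\}$-module on the $d$ coordinates, and $t$ acts by $tm=m\circ\varphi$. The points of $E$ correspond, by evaluation, to the $\C$-linear maps $\mu:M\to\C$ with $\mu(\tau m)=\mu(m)^q$.

From now on $E$ is \emph{abelian}. This means that $M$ is finitely generated over $\C[t]$, and then $M$ is free of some rank $r$. Let $\bm\in M^r$ be a column whose entries form a basis. For some $\ell\geq 1$ we can write
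\[ \tau\bm=\Theta\bm,\qquad \Theta=\sum_{l=0}^{\ell}\Theta_lt^l\in\Mat_r(\C[t]), \]
and express the column of coordinates of $E$ as $\sum_{l=0}^\ell\Gamma_lt^l\bm$, with $\Gamma_l\in\Mat_{d\times r}(\C)$.

\begin{theorem}[Anderson {\cite[Theorem 4 and Corollary 3.3.6]{And86}}]\label{thm:Anderson}
Suppose that $E$ is uniformizable.

1) There exists $\Upsilon\in\GL_r(\mathbb T)$ with $\Upsilon^{(1)}=\Theta\Upsilon$.

2) The lattice $\Lambda$ spans $\Lie E$ over $\C$.
\end{theorem}

If $\lambda_1,\dots,\lambda_d\in\Lambda$ form a basis of $\Lie E$, then $\Lambda$ contains $\sum_i\Fq[\vartheta]\lambda_i$. So Part 2 implies that $\Lambda$ is Zariski dense in $\Lie E$.

\subsection{A fixed point lemma}

The following form of Rouch\'e's theorem applies to multivalued maps. For the facts on affinoid algebras used in its proof, see \cite[Chapter 6]{BGR84}.

\begin{lemma}\label{lem:fixed}
Let $\rho\le\rho'$ be elements of $|\C^\times|$, and let $X\subset B(\rho')\times B(\rho)$ be the common zero set of some analytic functions on this polydisc. Suppose that

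1) $\|u\|<\rho$ for every $(v,u)\in X$;

2) the first projection $X\to B(\rho')$ is surjective.

\noindent Then $X$ contains a point of the form $(u,u)$.
\end{lemma}

\begin{proof}
We first show that condition 1) makes the first projection a finite morphism. Let $T$ be the Tate algebra of $B(\rho')$. Let $U_1,\dots,U_d$ be the coordinates of $B(\rho)$, rescaled to have norm $1$. The reduced affinoid algebra $\mathcal O(X)$ is a quotient $T\langle U\rangle/I$.

By 1) and the maximum modulus principle, each $U_i$ has supremum norm less than $1$ on $X$. It is therefore topologically nilpotent in $\mathcal O(X)$. So there are $N\ge1$ and $\kappa<1$ such that each $U_i^N$ is congruent modulo $I$ to a series of Gauss norm at most $\kappa$. Hence every $f\in T\langle U\rangle$ satisfies
\[ f\equiv\sum_{0\le\alpha_1,\dots,\alpha_d<N}f_\alpha U^\alpha+f'\pmod I \]
with $f_\alpha\in T$, $\|f_\alpha\|\le\|f\|$ and $\|f'\|\le\kappa\|f\|$. We iterate and use that $I$ is closed. It follows that these monomials $U^\alpha$ generate $\mathcal O(X)$ as a $T$-module.

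A finite morphism from an affinoid to $B(\rho')$ is surjective if and only if its source has dimension $d$. By 2), we get $\dim X=d$.

Since $\rho\le\rho'$, the map $(v,u)\mapsto(v-u,u)$ is an automorphism of the polydisc. The image of $X$ again satisfies 1) and has dimension $d$. So the map $(v,u)\mapsto v-u$ from $X$ to $B(\rho')$ is finite and surjective. In particular it takes the value $0$.
\end{proof}

\section{Logarithms of large points}\label{sec:log}

In this section $E$ is uniformizable, and all constants depend only on $E$.

\subsection{Division sequences}

A \emph{division sequence} is a family $(y_k)_{k\in\mathbb Z}$ of points of $E$ with $\varphi(y_k)=y_{k-1}$. The vectors $a_k=\bm(y_k)\in\C^r$ then satisfy
\begin{align}
a_k^{(1)}&=\sum_{l=0}^\ell\Theta_la_{k-l},\label{eq:rec}\\
y_k&=\sum_{l=0}^\ell\Gamma_la_{k-l}.\label{eq:coord}
\end{align}

\begin{lemma}\label{lem:division}
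Every solution $(a_k)_{k\in\mathbb Z}$ of \eqref{eq:rec} comes from a division sequence.
\end{lemma}

\begin{proof}
Define a $\C$-linear map $\mu_k:M\to\C$ by $\mu_k(t^j\bm)=a_{k-j}$ for $j\ge0$. By \eqref{eq:rec},
\[ \mu_k(\tau t^j\bm)=\mu_k(t^j\Theta\bm)=a_{k-j}^{(1)}. \]
So $\mu_k$ is evaluation at a point $y_k$. The identity $\mu_k(tm)=\mu_{k-1}(m)$ says that $\varphi(y_k)=y_{k-1}$.
\end{proof}

\subsection{Bounds for logarithms}

We begin with bounded sets. Since balls in $\C$ are not compact, the next lemma is not a formal consequence of the surjectivity of $\Exp$.

\begin{lemma}\label{lem:bounded}
For every $R_0>0$ there is $\rho_0>0$ with $B(R_0)\subset\Exp(B(\rho_0))$.
\end{lemma}

\begin{proof}
Let $y\in B(R_0)$, and put $a_{-k}=\bm(\varphi^k(y))$ for $k\ge0$. We look for the remaining terms of a solution of \eqref{eq:rec} as the coefficients of $f=\sum_{k\ge1}a_kt^k$. The equations \eqref{eq:rec} with $k\ge1$ are equivalent to
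\begin{equation}\label{eq:difference}
f^{(1)}=\Theta f+h,\qquad h=\sum_{k=1}^\ell\Bigl(\sum_{l=k}^\ell\Theta_la_{k-l}\Bigr)t^k.
\end{equation}
The degree and the coefficients of $h$ are bounded independently of $y$. Let $\Upsilon$ be as in Theorem \ref{thm:Anderson}, and write
\[ w=(\Upsilon^{(1)})^{-1}h=\sum_{k\ge1}w_kt^k. \]
Then $w_k\to0$ uniformly in $y$.

For every $b\in\C$, the equation $z^q-z=b$ has a root with $|z|\le|b|$. So we can choose $g=\sum_{k\ge1}g_kt^k$ with $g^{(1)}-g=w$ and $\|g_k\|\le\|w_k\|$. The series $f=\Upsilon g$ has no constant term, and
\[ f^{(1)}=\Upsilon^{(1)}(g+w)=\Theta f+h. \]
Its coefficients $a_k$ tend to $0$ uniformly in $y$.

By Lemma \ref{lem:division} and \eqref{eq:coord}, we obtain a division sequence with $y_0=y$, such that $y_k\to0$ uniformly in $y$ as $k\to+\infty$. Hence there is $k_0$, independent of $y$, with $y_{k_0}\in B(\varepsilon_0)$. Write $y_{k_0}=\Exp u$ with $u\in B(\varepsilon_0)$. Then $y=\Exp(\partial^{k_0}u)$.
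\end{proof}

\begin{proposition}\label{prop:log}
There is a constant $c$ such that, for all $R\ge3$,
\[ B(R)\subset\Exp\bigl(B(c(\log R)^c)\bigr). \]
\end{proposition}

\begin{proof}
Let $y\in B(R)$. Since $\Exp$ is surjective, there is a division sequence with $y_0=y$. Put $a_k=\bm(y_k)$. Choose $c_1\ge1$ with $\|\Theta_l\|\le c_1$ for all $l$, and set
\[ b_k=\max\bigl(1,\;c_1^{-1/(q-1)}\|a_k\|\bigr). \]
By \eqref{eq:rec} we have $b_k^q\le\max(b_k,b_{k-1},\dots,b_{k-\ell})$. All the $b_i$ are at least $1$, so
\[ b_k\le\max(b_{k-1},\dots,b_{k-\ell})^{1/q}. \]
For $-\ell<k\le0$, the vector $a_k$ is a fixed polynomial in $y$, and so $b_k\le R^{c_2}$. By induction, for every $j\ge0$,
\[ b_k\le R^{c_2/q^j}\qquad\text{whenever }k>(j-1)\ell. \]
Take the least $j$ with $R^{c_2/q^j}\le2$, and put $k=j\ell+1$. Then $k\le c_3(1+\log\log R)$. By \eqref{eq:coord}, the point $y_k$ lies in a ball $B(R_0)$ that is independent of $y$ and $R$.

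Lemma \ref{lem:bounded} gives $y_k=\Exp u$ with $\|u\|\le\rho_0$. Thus $y=\Exp(\partial^ku)$, and $\|\partial^ku\|\le\rho_0\|\partial\|^k\le c(\log R)^c$.
\end{proof}

\section{Exponential points on dominant varieties}\label{sec:dominant}

\subsection{Solutions near large periods}

\begin{proposition}\label{prop:near}
Suppose that $E$ is uniformizable. Let $V\subset\Lie E\times E$ be irreducible with base $\Lie E$, and let $V^\circ\subset V$ be a nonempty Zariski open subset. There is a nonzero homogeneous polynomial $f_0$ on $\Lie E$ with the following property. If $\lambda\in\Lambda$ and $f_0(\lambda)\ne0$, then for all large $k$ the set $V^\circ$ contains a point $(x,\Exp x)$ with
\[ \|x-\vartheta^k\lambda\|=O(k^c). \]
\end{proposition}

\begin{proof}
Choose a closed point of the generic fibre of $V^\circ\to\Lie E$, and let $V'$ be its closure in $V$. There is a nonzero polynomial $f$ on $\Lie E$ such that the part of $V'$ above $\{f\ne0\}$ lies in $V^\circ$ and is finite and surjective over $\{f\ne0\}$. On this part, each coordinate of $y\in E$ satisfies a monic equation with coefficients in $\C[x,1/f]$. Let $f_0$ be the homogeneous part of $f$ of highest degree.

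Fix $\lambda$ as in the statement. Choose $\varepsilon\in|\C^\times|$ so that $|f_0|$ is constant on $\lambda+B(\varepsilon)$. Put $\lambda_k=\vartheta^k\lambda\in\Lambda$ and $\rho'=\varepsilon|\vartheta|^k$. For large $k$ and all $x\in\lambda_k+B(\rho')$, we have
\[ |f(x)|=|f_0(\lambda)|\,|\vartheta|^{k\deg f}. \]
So the fibre of $V'$ above such an $x$ is nonempty. By the monic equations, it lies in $B(R)$ with $R=|\vartheta|^{Nk}$, for some $N$ independent of $k$ and $x$.

Put $\rho_1=c(\log R)^c=O(k^c)$. For large $k$ we have $2\rho_1\le\rho'$. Since $\Lambda\cap B(2\rho_1)$ is finite, we can choose $\rho\in|\C^\times|$ with $\rho_1<\rho<2\rho_1$ that is not the norm of an element of $\Lambda$. Consider
\[ X=\{(v,u)\in B(\rho')\times B(\rho):(\lambda_k+v,\Exp u)\in V'\}. \]
By Proposition \ref{prop:log}, the projection $X\to B(\rho')$ is surjective. If $(v,u)\in X$, then $\|\Exp u\|\le R$. The same proposition gives $u=u_1+\mu$ with $\|u_1\|\le\rho_1$ and $\mu\in\Lambda$. If $\|u\|$ were equal to $\rho$, then so would be $\|\mu\|$. Hence $\|u\|<\rho$.

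By Lemma \ref{lem:fixed}, $X$ contains a point $(u,u)$. Put $x=\lambda_k+u$. Then $\Exp x=\Exp u$, so $(x,\Exp x)\in V'$. This point lies in $V^\circ$ because $f(x)\ne0$.
\end{proof}

\subsection{A characterization of uniformizability}

\begin{theorem}\label{thm:dominant}
An abelian $t$-module $E$ is uniformizable if and only if the exponential points are Zariski dense in every irreducible $V\subset\Lie E\times E$ with base $\Lie E$.
\end{theorem}

\begin{proof}
Suppose that $E$ is uniformizable. Then $\Lambda$ is Zariski dense, so a period $\lambda$ as in Proposition \ref{prop:near} exists. Hence every nonempty open subset of $V$ contains an exponential point. Conversely, if $y$ is not in the image of $\Exp$, then $\Lie E\times\{y\}$ has no exponential point.
\end{proof}

\begin{remark}
The hypothesis that $E$ is abelian cannot be dropped. For $d=1$ and $\varphi=\theta$, the exponential is the identity, and the line $y=x+1$ has no exponential point.
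\end{remark}

\section{Algebraic relations among exponentials on a curve}\label{sec:relations}

In this section $E$ is abelian but need not be uniformizable. We fix an irreducible curve $W\subset\Lie E$ and put $F=\C(W)$.

The results here are of Ax--Lindemann type. Closely related theorems appear in \cite[Theorem B]{BNS26} for a product of two Drinfeld modules of equal rank, in \cite[\S6.2]{Kow26} for the Carlitz module, and in \cite[\S4]{MMA26} for Anderson modules. The last of these also passes through additive polynomials. We need independence over $F$, and we prove it directly.

\subsection{Reduction to additive relations}

The first step is a minimal relation argument of the kind used for the Kolchin--Ostrowski theorem, with the Taylor expansion in place of a derivation.

\begin{lemma}\label{lem:additive}
Suppose that the coordinates of $\Exp|_W$ are algebraically dependent over $F$. Then there is a nonzero additive polynomial $S\in\C[Y_1,\dots,Y_d]$ such that $S\circ\Exp$ agrees with a rational function on a dense open subset of $W$.
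\end{lemma}

\begin{proof}
Choose a smooth point of $W$ and a local parameter $w\in F$ at that point. This embeds $F$ in $L=\C((w))$. Let $x\in F^d$ be the vector of coordinates, and put $y=\Exp x\in\C[[w]]^d$.

Let $\mathcal T:L\to L[[\epsilon]]$ be the homomorphism $f(w)\mapsto f(w+\epsilon)$. The elements with $\mathcal Tf=f$ are the constants. Since $F$ is separable over $\C(w)$, Hensel's lemma gives $\mathcal T(F)\subset F[[\epsilon]]$. By the additivity of $\Exp$,
\[ \mathcal Ty=y+\gamma,\qquad\gamma=\Exp(\mathcal Tx-x)\in\epsilon F[[\epsilon]]^d. \]

Fix a monomial order. Among the nonzero $P\in F[Y]$ with $P(y)=0$, choose one with least leading monomial, and scale it to be monic. Let $P^{\mathcal T}$ be obtained by applying $\mathcal T$ to its coefficients, and write
\[ P^{\mathcal T}(Y+\gamma)=P(Y)+\sum_{k\ge1}P_k(Y)\epsilon^k,\qquad P_k\in F[Y]. \]
Applying $\mathcal T$ to $P(y)=0$ shows that $P_k(y)=0$. Every monomial of $P_k$ is smaller than the leading monomial of $P$, because $P$ is monic. So all the $P_k$ vanish.

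It follows that the coefficients of $Q(Z)=P(y-Z)\in L[Z]$ are fixed by $\mathcal T$. Thus $Q$ is a nonconstant element of $\C[Z]$, and $Q(y+Y)=P(-Y)$ lies in $F[Y]$. In other words, every divided derivative of $Q$, including $Q$ itself, takes at $y$ a value in $F$.

The $\C$-span of these derivatives is stable under divided derivatives. Choose in it a nonconstant element $S_0$ of least degree. Its divided derivatives of positive order are constant, so $S_0(Z+Z')-S_0(Z)$ does not depend on $Z$. Hence $S=S_0-S_0(0)$ is additive and nonzero, and $S(y)\in F$.

This identity holds near the chosen point. It extends to a dense open subset of $W$ by the identity principle, since the analytification of a smooth irreducible curve is connected \cite{Con99}.
\end{proof}

\subsection{An application of the $t$-motive}

The next lemma adapts Anderson's argument that an abelian $t$-motive has no $\C[t]$-torsion.

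\begin{lemma}\label{lem:polynomial}
Let $\xi:\Ga\to\Lie E$ and $S:E\to\Ga$ be homomorphisms of algebraic groups. If $S\circ\Exp\circ\,\xi$ is a polynomial, then it is zero.
\end{lemma}

\begin{proof}
Write $\xi(z)=\sum_{l=0}^nv_lz^{p^l}$ with $v_l\in\C^d$. Let $M'$ be the group of all homomorphisms $E\to\Ga$. It is the sum of the $\sigma^iM$ with $p^i<q$. So it is finitely generated over $\C[t]$, and hence over $\C[t^N]$ for every $N\ge1$. Consider the space of entire functions
\[ \mathcal N=\sum_{l=0}^n\bigl\{z\mapsto m(\Exp(v_lz^{p^l})):m\in M'\bigr\}. \]
It contains $h=S\circ\Exp\circ\,\xi$, and it is stable under taking $p$-th powers.

Let $\Delta$ be the $\C$-linear operator $f(z)\mapsto f(\vartheta z)$. On the $l$-th summand it replaces $m$ by $t^{p^{\nu+l}}m$. Therefore $\mathcal N$ is a finitely generated $\C[\Delta]$-module, and its torsion submodule has finite dimension over $\C$.

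Every polynomial is $\C[\Delta]$-torsion. If $h$ were a nonzero polynomial, it would be nonconstant, since $h(0)=0$. Then $h,h^p,h^{p^2},\dots$ would be infinitely many linearly independent torsion elements of $\mathcal N$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:free}
The following are equivalent.

1) The coordinates of $\Exp|_W$ are algebraically independent over $F$.

2) The curve $W$ is free.

3) No nonzero additive polynomial is constant on $\Exp(W)$.

\noindent If they fail, then $W$ lies in a coset of a connected algebraic subgroup $U\subset\Lie E$ such that a nonzero additive polynomial vanishes on $\Exp(U)$.
\end{proposition}

\begin{proof}
Clearly 1) implies 2), and 2) implies 3). Suppose that 1) fails. It is enough to prove the last assertion, since it contradicts 3).

By Lemma \ref{lem:additive}, there is a nonzero additive polynomial $S$ such that $f=S\circ\Exp$ is a regular algebraic function on a dense open subset $W^\circ\subset W$. Fix $w_0\in W^\circ$, and put
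\[ U_k=\{(w_1-w_0)+\dots+(w_k-w_0):w_i\in W^\circ\}. \]
These sets are constructible, irreducible and increasing. So their closures are equal to one variety $U$ for all large $k$. We have $U+U\subset U$, so in characteristic $p$ the variety $U$ is a connected subgroup. It contains $W-w_0$. For large $k$ the set $U_k$ contains a dense open subset of $U$, and therefore $U=U_{2k}$.

Since $f$ is additive, its graph over $U$ is the image of the morphism
\[ (w_1,\dots,w_{2k})\longmapsto\Bigl(\sum_i(w_i-w_0),\ \sum_i\bigl(f(w_i)-f(w_0)\bigr)\Bigr) \]
defined on $(W^\circ)^{2k}$. This graph is therefore constructible.

Let $\xi:\Ga\to U$ be a homomorphism. The entire function $f\circ\xi$ has a constructible graph, so it is algebraic. It then has polynomial growth, and so it is a polynomial. By Lemma \ref{lem:polynomial}, it is zero. Finally, a connected closed subgroup of $\Ga^d$ is isomorphic to a power of $\Ga$ \cite[\S3.4]{Spr98}. Hence $f$ vanishes on $U$.
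\end{proof}

\subsection{Powers of a Drinfeld module}

We now make freeness explicit in the basic case. Let $\varphi\in\C\{\tau\}$ define a Drinfeld module, with exponential $e$ and lattice $\Lambda\subset\C$. Its field of endomorphisms is
\[ K_\varphi=\{a\in\C:aK\Lambda\subset K\Lambda\}. \]

We regard additive power series as elements of the skew field $\C((\sigma))$, in which $\sigma b=b^p\sigma$. Let $\mathcal D\subset\C((\sigma))$ be the skew field of fractions of $\C\{\sigma\}$. The degree in $\sigma$ extends to a homomorphism $\deg:\mathcal D^\times\to\mathbb Z$. If $a\Lambda\subset\Lambda$, then $eae^{-1}$ is a polynomial \cite[Chapter 4]{Gos96}. So $\iota(a)=eae^{-1}$ defines an embedding $\iota:K_\varphi\to\mathcal D$.

\begin{lemma}\label{lem:weights}
For each $l\ge0$, let $(c_{lk})_k$ be a finite family in $\C$ that is linearly independent over $K_\varphi$. Then the series $e\,c_{lk}\sigma^l$ are left linearly independent over $\mathcal D$.
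\end{lemma}

\begin{proof}
Take a shortest relation $\sum_jg_jf_j=0$ among these series. Write $f_j=e\,c_j\sigma^{l_j}$, and normalize so that $g_1=1$. We have $f_j\theta=\psi_jf_j$, where $\psi_j=\varphi^{p^{l_j}}$.

Multiply the relation by $\theta$ on the right, and subtract the relation multiplied by $\psi_1$ on the left. The result is shorter, so $g_j\psi_j=\psi_1g_j$ for all $j$. Comparing degrees shows that all the $l_j$ have the same value $l$.

Now $a_j=e^{-1}g_je$ commutes with $\theta^{p^l}$. As $\theta$ is transcendental over $\mathbb F_p$, this forces $a_j\in\C$. Write $g_j=G^{-1}H$ with $G,H\in\C\{\sigma\}$, so that $Gea_j=He$. Then $e(a_j\Lambda)$ lies in the finite group $\ker G$. Hence $\{\lambda\in\Lambda:a_j\lambda\in\Lambda\}$ is an $A$-submodule of finite index in $\Lambda$, and $a_j\in K_\varphi$.

The relation now reads $e\bigl(\sum_ja_jc_j\bigr)\sigma^l=0$. Thus $\sum_ja_jc_j=0$ with $a_1=1$, a contradiction.
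\end{proof}

\begin{proposition}\label{prop:Drinfeld}
Let $E$ be the $d$-th power of the Drinfeld module $\varphi$. An irreducible curve $W\subset\Lie E$ is free if and only if no nonzero linear form with coefficients in $K_\varphi$ is constant on $W$.
\end{proposition}

\begin{proof}
Suppose that $\sum a_ix_i$ is such a form. After scaling we have $a_i\Lambda\subset\Lambda$ for all $i$. Then $\sum\iota(a_i)(Y_i)$ is a nonzero additive polynomial that is constant on $\Exp(W)$.

Conversely, suppose that there is no such form and that $W$ is not free. Let $U\simeq\Ga^m$ be as in Proposition \ref{prop:free}, and let $S=\sum_iS_i(Y_i)\ne0$ be an additive polynomial vanishing on $\Exp(U)$. The coordinates $x_i|_U$ are additive polynomials in parameters $s_1,\dots,s_m$, and they are linearly independent over $K_\varphi$. Substitute $s_j=z^{p^{Nj}}$ with $N$ large. We obtain $\xi_1,\dots,\xi_d\in\C\{\sigma\}$, still linearly independent over $K_\varphi$, with $\sum_iS_ie\,\xi_i=0$.

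For each $l$, let $(c_{lk})_k$ be a basis of the $K_\varphi$-span of the coefficients of $\sigma^l$ in the $\xi_i$. Write $\xi_i=\sum_{l,k}a_{i,lk}c_{lk}\sigma^l$ with $a_{i,lk}\in K_\varphi$. By Lemma \ref{lem:weights},
\[ \sum_iS_i\,\iota(a_{i,lk})=0\qquad\text{for all }l,k. \]
The matrix $(a_{i,lk})$ has rank $d$, so it has a right inverse over $K_\varphi$. Hence all the $S_i$ vanish, a contradiction.
\end{proof}

\begin{remark}
For general $E$, freeness cannot be tested with linear forms; compare the discussion of unequal ranks in \cite{BNS26}. Let $\Lambda'$ be the Carlitz lattice, and put $\Lambda=\{z:z^q\in\Lambda'\}$. This is an $A$-lattice of rank $q$, and the two exponentials satisfy $e_{\Lambda'}(z^q)=e_\Lambda(z)^q$. So for the product of these two Drinfeld modules, the curve $x_2=x_1^q$ is not free, although it is not a line.
\end{remark}

\section{Exponential points over a curve}\label{sec:curve}

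\subsection{Varieties with one-dimensional base}

\begin{theorem}\label{thm:curve}
Let $E$ be an abelian $t$-module of dimension $d$, and let $W\subset\Lie E$ be an irreducible curve.

1) If $W$ is free, then every irreducible $V$ of dimension at least $d$ with base $W$ has infinitely many exponential points.

2) If $W$ is not free, then some irreducible $V$ of dimension $d$ with base $W$ has no exponential point.
\end{theorem}

\begin{proof}
We prove Part 1. If $\dim V=d+1$, then $V=W\times E$ and there is nothing to show. Suppose that $\dim V=d$. The generic fibre of $V\to W$ is a hypersurface, defined by a nonconstant polynomial $P\in F[Y]$. Choose a smooth dense open subset $W^\circ\subset W$ on which the coefficients of $P$ are regular, and above which $V$ is the zero set of $P$. The exponential points of $V$ above $W^\circ$ correspond to the zeros of the analytic function
\[ G(x)=P(x,\Exp x),\qquad x\in W^\circ. \]

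Suppose that $G$ has only finitely many zeros. Let $\overline W$ be the smooth projective model of $W$, and let $w$ be a local parameter at a point of $\overline W\setminus W^\circ$. On a small punctured disc $0<|w|\le\varepsilon$, the function $G$ is a Laurent series $\sum_{n\in\mathbb Z}g_nw^n$ without zeros. By the theory of Newton polygons, there is a single index $n_0$ such that
\[ |g_n|s^n<|g_{n_0}|s^{n_0}\qquad\text{for all }n\ne n_0\text{ and }0<s\le\varepsilon. \]
Letting $s\to0$, we see that $g_n=0$ for $n<n_0$.

Thus $G$ is meromorphic on $\overline W$. By rigid analytic GAGA \cite{FvdP04}, it belongs to $F$. Then $P-G$ is a nonzero element of $F[Y]$ vanishing at $\Exp|_W$. This contradicts Proposition \ref{prop:free}.

For Part 2, Proposition \ref{prop:free} gives a nonzero additive polynomial $S$ that takes a constant value $b$ on $\Exp(W)$. Let $H\subset E$ be an irreducible component of the hypersurface $S=b+1$. Then $W\times H$ has no exponential point.
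\end{proof}

\subsection{Modules of dimension at most two}

\begin{theorem}\label{thm:two}
Let $E$ be a uniformizable abelian $t$-module of dimension $d\le2$. Let $V\subset\Lie E\times E$ be irreducible, of dimension at least $d$, with free base $W$. Then the projections of the exponential points of $V$ are Zariski dense in $W$.
\end{theorem}

\begin{proof}
A point is not free. Since $d\le2$, either $W=\Lie E$ or $W$ is a curve. In the first case we apply Theorem \ref{thm:dominant}. In the second, Theorem \ref{thm:curve} gives infinitely many exponential points. Their projections are distinct, and so they are Zariski dense in the curve $W$.
\end{proof}

\begin{thebibliography}{FvdP04}

\bibitem[And86]{And86} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[AKM23]{AKM23} V. Aslanyan, J. Kirby and V. Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023); arXiv:2105.12679.

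\bibitem[BK18]{BK18} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory \textbf{12} (2018), 493--549.

\bibitem[BNS26]{BNS26} G. Binyamini, D. Novikov and F. M. Saettone, \emph{The Pila--Zannier strategy for Drinfeld modules and Drinfeld modular curves}, arXiv:2607.19952.

\bibitem[BGR84]{BGR84} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BM17]{BM17} W. D. Brownawell and D. Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 441--454.

\bibitem[Con99]{Con99} B. Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999), 473--541.

\bibitem[FvdP04]{FvdP04} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

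\bibitem[Kow26]{Kow26} P. Kowalski, \emph{From Ax--Schanuel to green fields in positive characteristic}, arXiv:2612.38613.

\bibitem[MMA26]{MMA26} \emph{Manin--Mumford for Anderson modules}, preprint, arXiv:2612.42891.

\bibitem[MM23]{MM23} V. Mantova and D. Masser, \emph{Polynomial-exponential equations -- some new cases of solvability}, arXiv:2303.05592.

\bibitem[Mar06]{Mar06} D. Marker, \emph{A remark on Zilber's pseudoexponentiation}, J. Symbolic Logic \textbf{71} (2006), 791--798.

\bibitem[Spr98]{Spr98} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[Yu97]{Yu97} J. Yu, \emph{Analytic homomorphisms into Drinfeld modules}, Ann. of Math. (2) \textbf{145} (1997), 215--233.

\bibitem[Zil05]{Zil05} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

\end{thebibliography}

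\end{document}
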